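\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\cost}{cost}
\numberwithin{equation}{section}

\title[Geodesics in CAT(0) Polyhedral Complexes]{The Complexity of Geodesics in CAT(0) Polyhedral Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a quasipolynomial time algorithm for geodesics in a CAT(0) Euclidean polyhedral complex given by its maximal cells, with no restriction on the dimension or on the shapes of the cells. It rests on an exact formula for the distance as the value of one convex program. We also show that if a CAT(0) flag complex is given only by its edges and their lengths, then computing distances is \#P-hard, in contrast with the cubical case.
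\end{abstract}

\maketitle

\section{Introduction}

A \emph{Euclidean polyhedral complex} is a space assembled from convex polytopes by identifying faces isometrically. The distance between two of its points is the length of a shortest path joining them. The complex is \emph{CAT(0)} when its geodesic triangles are at least as thin as Euclidean ones. Such complexes occur as configuration spaces of robots \cite{GL} and as spaces of phylogenetic trees \cite{BHV}, and most computations in them begin with a shortest path. The goal of this paper is to find out how far non-positive curvature, with no other assumption, makes that problem tractable.

The question comes from a contrast noted by Ghrist and LaValle \cite{GL} and by Ardila, Owen, and Sullivant \cite{AOS}. Finding shortest paths is NP-hard already among polyhedral obstacles in $\rr^3$, but the hard instances are not CAT(0). On the other side, \cite{AOS} gives an algorithm for all CAT(0) \emph{cubical} complexes, and Hayashi \cite{Hayashi} gives one that runs in polynomial time. Both accept a compact description of the complex, which may have exponentially many cubes. Both also use the right angles of the cubes in an essential way.

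We prove two theorems about cells of arbitrary shape. The first says that curvature alone is enough to rule out NP-hardness, under a standard complexity assumption, when the cells are listed. If a CAT(0) complex of any dimension has $N$ maximal cells and a description of $L$ bits, then a path within $\epsilon$ of the shortest can be found in time
\[
N^{O(\log N)}\,\bigl(L+\log(1/\epsilon)\bigr)^{O(1)}.
\]
This is Theorem \ref{thm:main}. A bound of the same form holds for Fr\'echet means, medians, and circumcenters. The second says that curvature alone is not enough when the description is compact. For CAT(0) flag simplicial complexes given by their edge lengths, computing a prescribed number of digits of a distance is \#P-hard. This is Theorem \ref{thm:hard}. Thus Hayashi's theorem does not extend beyond right angles to general shapes unless $\mathrm{P}=\mathrm{P}^{\#\mathrm{P}}$. Our first bound falls short of polynomial time, and we do not know whether it can be made polynomial.

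Section \ref{sec:covers} describes the input. In Section \ref{sec:program} we express the distance as the value of a convex program. The idea is to double the number of segments in a path repeatedly and to pass to a convex hull after each doubling. Non-positive curvature guarantees that these convex hulls never create a false shortcut. In Section \ref{sec:alg} we recover the geodesic from this program. Section \ref{sec:hard}, which needs only Section \ref{sec:covers}, contains the hardness result. The hard complexes come from convex polytopes, coned from an interior point, by shortening the radial edges slightly.

\smallskip

\noindent\textbf{Related results in the literature.}
The NP-hardness of shortest paths in $\rr^3$ is due to Canny and Reif \cite{CR}, and Mitchell and Sharir \cite{MS} proved it for axis-parallel boxes. Polynomial algorithms are known for tree space \cite{OP}, CAT(0) orthant spaces \cite{MOP}, and CAT(0) rectangular complexes of dimension two \cite{CM}. Lubiw, Maftuleac, and Owen \cite{LMO} studied two-dimensional CAT(0) complexes with general cells. Hayashi's method \cite{Hayashi} applies to any CAT(0) space in which geodesics between nearby points can already be computed; for cubical complexes this local step is supplied by \cite{MOP}. A shortest path through a \emph{prescribed} sequence of cells is a convex problem \cite{PM}, so trying all sequences gives an exponential algorithm in general. Goodwin, Lewis, L\'opez-Acedo, and Nicolae \cite{GLLN} compute means and centers in cubical complexes by optimizing over one cell at a time. We know of no published subexponential algorithm for CAT(0) complexes of unrestricted dimension and shape, and of no published NP-hardness result for their distances.

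Our tools have well-known sources. Guessing the middle of a path and recursing is Savitch's idea \cite{Savitch}, used for quasipolynomial approximation algorithms in \cite{CP}. The description of the convex hull of a union is due to Balas \cite{Balas} and, for convex functions, to Ceria and Soares \cite{CS}. Marcucci, Umenberger, Parrilo, and Tedrake \cite{MUPT} use it to obtain a small relaxation, inexact in general, for shortest paths through convex sets. That convex spacelike hypersurfaces of Minkowski space are non-positively curved is classical; see \cite{ONeill}, and \cite{FS} for nonsmooth surfaces. Producing exponentially many linear pieces by repeated folding is familiar from \cite{KM,Telgarsky}.

\section{Cell Covers of CAT(0) Spaces}\label{sec:covers}

We recall the properties of a CAT(0) space $(X,d)$ that we need \cite[II.1, II.2]{BH}. Geodesics are unique, and every local geodesic is a geodesic. If $\alpha,\beta:[0,1]\to X$ are geodesics of constant speed, then $t\mapsto d(\alpha(t),\beta(t))$ is convex. If $\alpha$ runs from $x$ to $y$, then for every $z$,
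\begin{equation}\label{eq:CN}
d(z,\alpha(t))^2\le(1-t)\,d(z,x)^2+t\,d(z,y)^2-t(1-t)\,d(x,y)^2 .
\end{equation}
Conversely, a complete metric space is CAT(0) if for all $x,y$ there is a point which, in the role of $\alpha(1/2)$, satisfies \eqref{eq:CN} for all $z$ \cite[Section 2]{Sturm}.

The algorithm does not need the cells to meet face to face, so we work with a more general notion.

\begin{defn}
A \emph{cell cover} of a metric space $X$ is a family of subsets $C_1,\ldots,C_N$ with union $X$, each identified isometrically with a convex polytope in a Euclidean space $(\rr^{n_i},\norm{\cdot}_i)$. Let $G_{ij}\subseteq C_i\times C_j$ be the set of pairs of coordinate vectors that name the same point of $X$. The cover is \emph{given explicitly} if all $C_i$ and $G_{ij}$ are polytopes given by rational linear inequalities, and each $\norm{\cdot}_i^2$ is given by a rational positive definite matrix.
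\end{defn}

\begin{lemma}\label{lem:cover}
Let a CAT(0) space $X$ be a finite union of Euclidean polytopes. Suppose that each polytope is included continuously in $X$, and that its relative interior is mapped by a local isometry onto an open subset of $X$. Then the polytopes form a cell cover. In particular, this holds for the maximal cells of a finite CAT(0) polyhedral complex.
\end{lemma}

\begin{proof}
A straight segment in the relative interior of a polytope is a local geodesic of $X$, hence a geodesic. So $d$ agrees with the Euclidean distance on the relative interior, and by continuity on the whole polytope.
\end{proof}

\begin{ex}
Suppose a CAT(0) simplicial complex is given by its maximal simplices and rational squared edge lengths. Barycentric coordinates turn this into an explicit cell cover in polynomial time. A second example is a union of rational polytopes in $\rr^n$ whose induced length metric is CAT(0), such as a free space for motion planning. Here the polytopes may overlap in any way.
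\end{ex}

By a \emph{segment} we mean a straight segment contained in one cell.

\begin{lemma}\label{lem:basic}
Let $C_1,\ldots,C_N$ be a cell cover of a geodesic space $X$.
\begin{enumerate}
\item Any two points are joined by a shortest path with at most $N$ segments, which lie in distinct cells.
\item If $X$ is CAT(0), then $d$ is a convex function on each polytope $C_i\times C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow a shortest path $\gamma$. At the current point, consider the cells containing it, and choose one whose last visit by $\gamma$ is latest. Unless we have reached the end, that visit is strictly in the future, since the cells are closed and finite in number. Go straight to the point of that visit and repeat. This does not increase the length, and no cell is chosen twice. For (2), note that segments are geodesics and use the convexity of the metric.
\end{proof}

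\section{A Convex Program for the Distance}\label{sec:program}

Fix a cell cover of $X$. For a nonempty polytope $P=\{z:Az\le b\}$, let
\[
\widehat P=\{(\lambda,z):\lambda\ge0,\ Az\le\lambda b\}
\]
be the cone over $P$. Since $P$ is bounded, $\lambda=0$ forces $z=0$. If $P$ is empty, let $\widehat P=\{0\}$.

\begin{defn}
We define \emph{$k$-schemes from $C_i$ to $C_j$} recursively. Each has a \emph{weight}, a \emph{start} in $\rr^{n_i}$, an \emph{end} in $\rr^{n_j}$, and a \emph{cost}.
\begin{enumerate}
\item A $0$-scheme is a tuple $(\lambda,\xi,\zeta,\eta)$ with $(\lambda,\xi)\in\widehat C_i$ and $(\lambda,\zeta,\eta)\in\widehat G_{ij}$. It has weight $\lambda$, start $\xi$, end $\eta$, and cost $\norm{\xi-\zeta}_i$.
\item A $(k+1)$-scheme consists of a $k$-scheme $S_l$ from $C_i$ to $C_l$ and a $k$-scheme $S'_l$ from $C_l$ to $C_j$, for every $l=1,\ldots,N$. We require that $S_l$ and $S_l'$ have the same weight $\lambda_l$, and that the end of $S_l$ be the start of $S'_l$. The weight is $\sum_l\lambda_l$. The start is the sum of the starts of the $S_l$, and the end is the sum of the ends of the $S'_l$. The cost is the sum of all $2N$ costs.
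\end{enumerate}
\end{defn}

A $0$-scheme of weight $1$ is a \emph{step}: it moves along a segment in $C_i$ and then changes to the coordinates of $C_j$. A $(k+1)$-scheme of weight $1$ is a weighted average of concatenations.

Unwinding the definition, a $k$-scheme is a list of $(2N)^k$ many $0$-schemes subject to homogeneous linear equations. The following facts are immediate by induction. The $k$-schemes from $C_i$ to $C_j$ form a polyhedral cone, on which weight, start, and end are linear and the cost is a sum of Euclidean norms of linear maps. The only scheme of weight $0$ is the zero scheme, and the schemes of weight $1$ form a polytope. A scheme of weight $\lambda>0$ has its start in $\lambda C_i$ and its end in $\lambda C_j$.

For $x\in C_i$ and $y\in C_j$, let $d_k(x,y)$ be the least cost of a $k$-scheme of weight $1$ with start $x$ and end $y$, or $\infty$ if there is none.

\begin{thm}\label{thm:formula}
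Let $x\in C_i$ and $y\in C_j$.
\begin{enumerate}
\item If a path from $x$ to $y$ has fewer than $2^k$ segments, its length is at least $d_k(x,y)$.
\item If $X$ is CAT(0), then $d_k(x,y)\ge d(x,y)$ for every $k$.
\end{enumerate}
In particular, if $X$ is CAT(0) and $2^k>N$, then $d_k(x,y)=d(x,y)$.
\end{thm}

\begin{proof}
(1) Begin with a step of length zero from $C_i$ to the cell of the first segment. Then take one step for each segment, passing at its end to the cell of the next segment, or finally to $C_j$. Add steps of length zero in $C_j$ until there are $2^k$ steps. Any sequence of $2^k$ consecutive steps gives a $k$-scheme of weight $1$ whose cost is its length. Indeed, if the first half ends in $C_l$, use the schemes of the two halves as $S_l$ and $S'_l$, and use zero schemes for all other indices.

(2) We show by induction that a $k$-scheme with weight $\lambda>0$, start $\lambda x$, and end $\lambda y$ has cost at least $\lambda\, d(x,y)$. For $k=0$ we have equality, because the cell $C_i$ is isometrically embedded. Now take a $(k+1)$-scheme. The indices with $\lambda_l=0$ contribute nothing. For the others, let $\lambda_lx_l$ and $\lambda_lz_l$ be the start and end of $S_l$, and let $\lambda_ly_l$ be the end of $S_l'$. Then the cost is at least
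\[
\sum_l\lambda_l\bigl(d(x_l,z_l)+d(z_l,y_l)\bigr)\ \ge\ \sum_l\lambda_l\,d(x_l,y_l)\ \ge\ \lambda\,d(x,y).
\]
The last inequality is Lemma \ref{lem:basic}(2), since $(x,y)=\sum_l(\lambda_l/\lambda)(x_l,y_l)$ in $C_i\times C_j$.

The final assertion follows from Lemma \ref{lem:basic}(1).
\end{proof}

\begin{ex}\label{ex:square}
Cover the square $[0,3]^2$ by the columns $[0,1]\times[0,3]$ and $[2,3]\times[0,3]$, the squares $[1,2]\times[0,1]$ and $[1,2]\times[2,3]$, and many thin vertical strips filling the central square. Let $x=(1,\frac32)$ and $y=(2,\frac32)$, regarded as points of the two columns. Average the horizontal crossings at heights $1$ and $2$. This gives a $1$-scheme from $x$ to $y$ of cost $1=d(x,y)$, which uses none of the strips that the geodesic crosses.

If we remove the interior of the central square, the same scheme still exists, but the distance becomes $2$. So part (2) of Theorem \ref{thm:formula} needs the global CAT(0) condition.
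\end{ex}

\section{An Algorithm for Arbitrary CAT(0) Complexes}\label{sec:alg}

We now turn the formula into an algorithm. We use the ellipsoid method in the following form.

\begin{thm}[Gr\"otschel, Lov\'asz, and Schrijver \cite{GLS}]\label{thm:GLS}
Let $P$ be a nonempty rational polytope given by inequalities. Let $f$ be a convex function that can be evaluated to any precision in polynomial time, with a Lipschitz constant near $P$ of polynomial bit length. Then a rational point of $P$ at which $f\le\min_Pf+\eta$ can be found in time polynomial in the input size and $\log(1/\eta)$.
\end{thm}

This is \cite[Theorem 4.3.13]{GLS}, applied in the affine hull of $P$. The affine hull and a ball inside $P$ are found by linear programming, and moving the output slightly toward the center of that ball makes it exactly feasible.

Theorems \ref{thm:formula} and \ref{thm:GLS} already compute distances. But Example \ref{ex:square} shows that an optimal scheme need not contain the geodesic, so finding a path takes more work. We locate, in each overlap of two cells, the earliest and the latest place where it comes close to the geodesic. These places yield a small set of candidate breakpoints.

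\begin{alg}\label{alg:main}
{\bf [Geodesics in a CAT(0) space with a cell cover].}\\
Input: An explicit cell cover with $N$ cells, rational points $x,y$, an accuracy $\epsilon=2^{-b}\le1$, and an integer $m\le N$ such that the geodesic from $x$ to $y$ has at most $m$ segments. (The choice $m=N$ is always valid.)\\
Output: A path from $x$ to $y$ of length at most $d(x,y)+\epsilon$.
\begin{enumerate}
\item Compute an integer $\Delta\ge1$ that bounds the sum of the diameters of the cells. Put $\delta=(\epsilon/(24N\Delta))^2$ and $k=\lceil\log_2(m+1)\rceil$.
\item For each nonempty overlap $F=C_i\cap C_j$, consider all pairs of $k$-schemes of weight $1$ in which $S$ goes from $x$ to a point $z\in F$ and $S'$ goes from $z$ to $y$. If there are none, discard $F$. Otherwise minimize each of
\[
(1+\delta)\cost(S)+\cost(S')\qquad\text{and}\qquad\cost(S)+(1+\delta)\cost(S').
\]
Record each solution as a rational triple $(z,r,r')$ with $r\ge\cost(S)$ and $r'\ge\cost(S')$, such that the objective evaluated at $(r,r')$ is within $\delta^2$ of its minimum. Call these the \emph{early} and the \emph{late} triple of $F$, and write $r^-_F$ and $r_F^+$ for their second entries.
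\item Let $\Theta$ be the set of all the numbers $r_F^-$. For each $F$ and each $\theta\in\Theta$, take a convex combination of the two triples of $F$ whose second entry is closest to $\theta$. Call its first entry $z_{F,\theta}$.
\item Form a graph on $x$, $y$, and the points $z_{F,\theta}$. Join two points if they lie in a common cell, and weight the edge by their distance, rounded up by at most $\epsilon/(2N)$. Find a path of least weight from $x$ to $y$.
\item While two segments of this path lie in one cell, replace them and everything between them by a single segment. Return the result.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:main}
Algorithm \ref{alg:main} returns a path from $x$ to $y$ with at most $N$ segments and length at most $d(x,y)+\epsilon$. If the input has $L$ bits, it runs in time
\[
(2N)^{O(\log(m+1))}\,\bigl(L+\log(1/\epsilon)\bigr)^{O(1)},
\]
where the implied constants are absolute.
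\end{thm}

\subsection{Correctness}
Let $D=d(x,y)$, so that $D\le\Delta$ by Lemma \ref{lem:basic}(1). Let $\gamma$ be the geodesic from $x$ to $y$ at unit speed, and set $\gamma(r)=y$ for $r>D$. Call a triple $(z,r,r')$ \emph{good} if
\[
d(x,z)\le r,\qquad d(z,y)\le r',\qquad r+r'\le D+2\delta\Delta .
\]
By Lemma \ref{lem:basic}(2), a convex combination of good triples in one overlap is good.

\begin{lemma}\label{lem:near}
If $(z,r,r')$ is good, then $d(z,\gamma(r))\le4\Delta\sqrt\delta$.
\end{lemma}

\begin{proof}
Put $s=r+r'$, so that $D\le s\le D+2\delta\Delta$. We may assume $s>0$. With $t=r/s$, inequality \eqref{eq:CN} gives
\[
d(z,\gamma(tD))^2\le t(1-t)(s^2-D^2)\le\tfrac14\cdot2\delta\Delta\cdot4\Delta=2\delta\Delta^2 .
\]
Also $0\le r-tD=t(s-D)\le2\delta\Delta$. The claim follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:bracket}
Suppose $\gamma(\tau)\in F$ for some $\tau\in[0,D]$. Then $F$ is not discarded, both of its triples are good, and $r_F^-\le\tau+\delta$ and $r_F^+\ge\tau-\delta$.
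\end{lemma}

\begin{proof}
The parts of $\gamma$ before and after $\gamma(\tau)$ have at most $m<2^k$ segments each. By Theorem \ref{thm:formula}(1), some feasible pair has costs at most $\tau$ and $D-\tau$. By Theorem \ref{thm:formula}(2), each recorded triple has $r\ge d(x,z)$ and $r'\ge d(z,y)$, and hence $r+r'\ge D$.

The early triple satisfies
\[
(r+r')+\delta r\le D+\delta\tau+\delta^2 .
\]
So it is good, and $r\le\tau+\delta$. In the same way the late triple is good and has $r'\le D-\tau+\delta$, which gives $r\ge\tau-\delta$.
\end{proof}

Let the breakpoints of $\gamma$ occur at times $\tau_1\le\cdots\le\tau_s$, where $s<m$. Let $F_p$ be the overlap of the cells of the two segments that meet at $\gamma(\tau_p)$. Define
\[
\theta_p=\max(r^-_{F_1},\ldots,r^-_{F_p})\in\Theta,\qquad z_p=z_{F_p,\theta_p}.
\]
The $\theta_p$ are nondecreasing, and Lemma \ref{lem:bracket} gives
\[
r^-_{F_p}\le\theta_p\le\tau_p+\delta\le r^+_{F_p}+2\delta .
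\]
Therefore $z_p$ belongs to a good triple whose second entry is within $2\delta$ of $\theta_p$. By Lemma \ref{lem:near}, $d(z_p,\gamma(\theta_p))\le6\Delta\sqrt\delta$.

Consecutive points of $x,z_1,\ldots,z_s,y$ share a cell, so they form a path in the graph of step 4. It has at most $N$ edges, and its length is at most $D+12N\Delta\sqrt\delta=D+\epsilon/2$. Its weight is thus at most $D+\epsilon$, and so the path found in step 4 has length at most $D+\epsilon$. Step 5 does not increase the length, and it leaves at most one segment in each cell.

\subsection{Running Time}
Linear programming gives bounding boxes for the cells, and hence a value of $\Delta$ with polynomial bit length. It also decides which cells contain a given rational point, and finds its coordinates there. Step 2 solves at most $2N^2$ convex programs. Each is a sum of norms over a polytope, and its description has size $(2N)^{O(k)}(L+\log(1/\epsilon))^{O(1)}$. Theorem \ref{thm:GLS} solves them within the stated time. The remaining steps involve at most $N^4+2$ points. This completes the proof of Theorem \ref{thm:main}.\qed

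\subsection{Consequences}
The first consequence explains the observation of \cite{GL} that the known hard instances are not CAT(0).

\begin{cor}
Consider the problem of computing a distance to within $2^{-b}$, with $b$ given in unary, in a CAT(0) space with an explicit cell cover. It is not NP-hard under polynomial time reductions, unless every problem in NP can be solved in time $n^{O(\log n)}$.
\end{cor}

\begin{cor}
Suppose we are also given rational points $a_1,\ldots,a_s\in X$ and positive rational weights $\omega_p$ with sum $1$. Each of the functions
\[
\sum_p\omega_p\,d(z,a_p),\qquad\sum_p\omega_p\,d(z,a_p)^2,\qquad\max_p d(z,a_p)^2
\]
can be minimized over $z\in X$ to within $\epsilon$ in time $N^{O(\log N)}(L+\log(1/\epsilon))^{O(1)}$. For the last two, a point within distance $\epsilon$ of the minimizer can be found in the same time.
\end{cor}

\begin{proof}
Take the least $k$ with $2^k>N$. For each cell $C_i$, replace $d(z,a_p)$ by the cost of a variable $k$-scheme of weight $1$ from $z\in C_i$ to $a_p$. The costs are convex and nonnegative, so the resulting problem is convex. By Theorem \ref{thm:formula} it has the same minimum as the original problem on $C_i$, and its objective bounds the original one from above. Solve these $N$ problems and keep the best answer. If $f$ is one of the last two functions and $z^*$ is its minimizer, then \eqref{eq:CN} gives $f(z)\ge f(z^*)+d(z,z^*)^2$. So it suffices to use accuracy $\epsilon^2$.
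\end{proof}

\begin{remark}
It is not necessary to know in advance that $X$ is CAT(0). In any geodesic space with a cell cover, $d_k(x,y)\le d(x,y)$ when $2^k>N$, by Lemma \ref{lem:basic}(1) and Theorem \ref{thm:formula}(1). Run the algorithm with $m=N$ and compare the result with $d_k(x,y)$. Either we obtain a path certified to be within $2\epsilon$ of the shortest, or we learn that $X$ is not CAT(0).
\end{remark}

\begin{pr}
Can the factor $N^{O(\log N)}$ be replaced by a polynomial whose degree does not depend on the dimension?
\end{pr}

\section{Counting Complexity of Geodesics}\label{sec:hard}

The algorithms of \cite{AOS,Hayashi,MOP,OP} never list the cells. They receive only pairwise information, saying which directions can be used together. The corresponding input for simplicial complexes is the following.

\begin{defn}
An \emph{edge description} of a Euclidean simplicial complex is a graph with a rational squared length on each edge, such that the simplices are exactly the cliques of the graph, with these edge lengths. Points are given by barycentric coordinates.
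\end{defn}

\begin{thm}\label{thm:hard}
Given an edge description of a CAT(0) complex, two of its points, and an integer $b$ in unary, it is \#P-hard to compute the distance between the points to within $2^{-b}$. This holds even for complexes that are, combinatorially, cones over the boundary of a cross-polytope.
\end{thm}

The complexes in the theorem have the same incidence structure as the $2^q$ coordinate orthants of $\rr^q$. Only the angles differ. The proof uses two distance queries, each on a complex that is guaranteed to be CAT(0). We first show how a convex function bends $\rr^q$ into a CAT(0) space, and then build a convex function that counts.

\subsection{Bending Euclidean Space}
Let $H:\rr^q\to\rr$ be convex and $1$-Lipschitz, and let $0<\mu\le1/4$. Give a Lipschitz path $\gamma$ the length
\begin{equation}\label{eq:length}
\int\sqrt{|\gamma'|^2-\mu^2\,((H\circ\gamma)')^2},
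\end{equation}
and let $d_\mu$ be the resulting distance on $\rr^q$. It lies between $\sqrt{1-\mu^2}\,|x-y|$ and $|x-y|$, so it is complete. We will use twice the fact that, for almost every $\tau$,
\begin{equation}\label{eq:chain}
(H\circ\gamma)'(\tau)=\langle p,\gamma'(\tau)\rangle\quad\text{for every subgradient $p$ of $H$ at $\gamma(\tau)$.}
\end{equation}
This holds wherever $\gamma$ and $H\circ\gamma$ are differentiable, because $H\circ\gamma-\langle p,\gamma\rangle$ has a minimum at $\tau$.

\begin{prop}\label{prop:bend}
The space $(\rr^q,d_\mu)$ is CAT(0), and $H$ is convex along its geodesics.
\end{prop}

\begin{proof}
Suppose first that $H$ is smooth. Then \eqref{eq:length} is the length for the Riemannian metric $g=|dx|^2-\mu^2dH^2$, which is induced on the graph of $\mu H$ in Minkowski space. Let $B$ be the Euclidean Hessian of $\mu H$ and let $W=1-\mu^2|\nabla H|^2>0$. By the Gauss equation \cite[Chapter 4]{ONeill}, the plane spanned by $g$-orthonormal vectors $u,v$ has curvature
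\[
-\bigl(B(u,u)B(v,v)-B(u,v)^2\bigr)/W\le0 .
\]
So $g$ is CAT(0) by the Cartan--Hadamard theorem. The Christoffel symbols are $\Gamma^l_{ij}=-\mu B_{ij}\,\partial_lH/W$. Hence the $g$-Hessian of $\mu H$ is $B/W$, which is positive semidefinite.

In general, let $H_\eta(x)=\int H(x-\xi)\,d\nu_\eta(\xi)$, where $\nu_\eta$ is a smooth probability measure supported in the ball of radius $\eta$. Then $H_\eta$ is smooth, convex, and $1$-Lipschitz. Let $d^\eta$ be its distance. We claim that $d^\eta\to d_\mu$ pointwise as $\eta\to0$.

The limit points of $\nabla H_\eta(z)$ are subgradients of $H$ at $z$. By \eqref{eq:chain} and dominated convergence, the $H_\eta$-length of a fixed path tends to its $H$-length. Thus $\limsup d^\eta\le d_\mu$. For the reverse inequality, the integrand of \eqref{eq:length} is concave in $(H\circ\gamma)'$. By Jensen's inequality, the $H_\eta$-length of $\gamma$ is at least the average $H$-length of its translates $\gamma-\xi$. This gives $d^\eta\ge d_\mu-2\eta$ and proves the claim.

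Now fix $x,y$, and let $m_\eta$ be their $d^\eta$-midpoint. These points are bounded, so a subsequence converges to a point $m$. Since $d^\eta$ is at most the Euclidean distance, we may pass to the limit in \eqref{eq:CN} with $t=1/2$. Hence $d_\mu$ is CAT(0), and $m$ is the midpoint of $x$ and $y$. Passing to the limit in $2H_\eta(m_\eta)\le H_\eta(x)+H_\eta(y)$ shows that $H$ is convex along geodesics.
\end{proof}

For small $\mu$, distances measure the energy of $H$ along lines.

\begin{lemma}\label{lem:expand}
Let $\ell:\rr\to\rr^q$ be a line at unit speed. Put $f=H\circ\ell$, $J=\int_{-1}^1(f')^2$, and $D=d_\mu(\ell(-1),\ell(1))$. Then
\[
0\le(2-\mu^2J)-\tfrac12D^2\le40\,\mu^{5/2}.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and reparametrization, $\frac12D^2$ is the infimum of
\[
E(\gamma)=\int_{-1}^1\Bigl(|\gamma'|^2-\mu^2((H\circ\gamma)')^2\Bigr)
\]
over Lipschitz paths from $\ell(-1)$ to $\ell(1)$. Since $E(\ell)=2-\mu^2J$, the first inequality holds.

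For the second, take $\gamma$ with $E(\gamma)\le2$, and write $e=\ell'$. We have $(1-\mu^2)\int|\gamma'|^2\le2$ and $\int|\gamma'|^2=2+\int|\gamma'-e|^2$. Therefore
\[
\int|\gamma'-e|^2\le4\mu^2,\qquad\int|\gamma'-e|\le3\mu,\qquad\sup|\gamma-\ell|\le3\mu .
\]
Let $s=\sqrt\mu$, and let $p$ be a subgradient of $H$ at $\gamma(\tau)$. By the convexity of $H$ and $f$,
\[
\langle p,e\rangle\le\frac{H(\gamma(\tau)+se)-H(\gamma(\tau))}{s}\le\frac{f(\tau+s)-f(\tau)}{s}+6s\le f'(\tau+s)+6s .
\]
Similarly $\langle p,e\rangle\ge f'(\tau-s)-6s$. So $\langle p,e\rangle$ is within $6s+\omega(\tau)$ of $f'(\tau)$, where $\omega(\tau)=f'(\tau+s)-f'(\tau-s)\ge0$. Because $|f'|\le1$, we have $\int_{-1}^1\omega\le4s$. Using \eqref{eq:chain} and $|p|\le1$, we get almost everywhere
\[
((H\circ\gamma)')^2\le(f')^2+2(6s+\omega)+2|\gamma'-e|+|\gamma'-e|^2 .
\]
The integral of the right side is at most $J+32s+6\mu+4\mu^2\le J+40s$. As $\int|\gamma'|^2\ge2$, it follows that $E(\gamma)\ge2-\mu^2(J+40s)$.
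\end{proof}

\subsection{Convex Functions from Circuits}
A \emph{circuit} with $q$ gates is a family of functions $w_1,\ldots,w_q$ on $\rr^q$, defined in order by
\begin{equation}\label{eq:circuit}
w_i=x_i+\sum_{j<i}\bigl(\alpha_{ij}w_j+\beta_{ij}|w_j|\bigr),
\end{equation}
with rational coefficients. Note that each gate has an input coordinate of its own. Choose an integer $A\ge1$ with $|\alpha_{ij}|+|\beta_{ij}|\le A$ for all $i,j$, and put
\[
\Lambda=(1+A)^q,\qquad M=12\Lambda^2 .
\]
By induction $w_i$ is $(1+A)^{i-1}$-Lipschitz, so all gates are $\Lambda$-Lipschitz. For $t\in\{1,2\}$ define
\[
H_t=\sum_{j=1}^qc_j|w_j|,\qquad\text{where } c_j=M^{-j}\text{ for }j<q,\text{ and } c_q=tM^{-q}.
\]

\begin{lemma}
The function $H_t$ is convex and $1$-Lipschitz.
\end{lemma}

\begin{proof}
Its Lipschitz constant is at most $2\Lambda/(M-1)\le1$. To prove convexity, restrict to any line, where all the functions are piecewise linear. At a point of the line, let $u_j$ be the jump in the slope of $w_j$, and let $v_j$ be the jump in the slope of $|w_j|$. If $w_j\ne0$ at the point, then $v_j=\pm u_j$. If $w_j=0$ there, then $v_j\ge|u_j|$. In both cases
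\[
|u_j|\le|v_j|\qquad\text{and}\qquad v_j\ge|v_j|-2|u_j| .
\]
By \eqref{eq:circuit}, $|u_i|\le A\sum_{j<i}|v_j|$. So the slope of $H_t$ jumps by
\[
\sum_jc_jv_j\ \ge\ \sum_j|v_j|\Bigl(c_j-2A\sum_{i>j}c_i\Bigr).
\]
This is nonnegative, because $\sum_{i>j}c_i\le2M^{-j}/(M-1)$ and $M-1\ge4A$.
\end{proof}

\begin{lemma}\label{lem:complex}
Let $d_\mu$ be the distance defined by $H_t$, with $\mu$ rational, and let $R>0$ be rational. Then $K=\{H_t\le R\}$, with the distance $d_\mu$, is a CAT(0) simplicial complex. It is a cone over the boundary of the $q$-dimensional cross-polytope. Its edge description, and the barycentric coordinates of any rational point of $K$, can be computed in polynomial time.
\end{lemma}

\begin{proof}
Solving \eqref{eq:circuit} for $x$ shows that $x\mapsto w(x)$ is a homeomorphism of $\rr^q$, whose inverse $\Psi$ is linear on each coordinate orthant. So $K$ is the image under $\Psi$ of the cross-polytope $\{w:\sum_jc_j|w_j|\le R\}$. It is triangulated by $2^q$ simplices, with vertices $0$ and $v_j^\pm=\Psi(\pm Re_j/c_j)$. A set of vertices spans a simplex exactly when it contains no pair $v_j^+,v_j^-$. Thus the simplices are the cliques of the edge graph.

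On each simplex $H_t$ is linear, so \eqref{eq:length} is a Euclidean length there. An edge between outer vertices $v,v'$ has squared length $|v-v'|^2$, since $H_t=R$ at both ends. The edge from $0$ to $v$ has squared length $|v|^2-\mu^2R^2$.

By Proposition \ref{prop:bend}, $K$ is convex in $(\rr^q,d_\mu)$ and hence CAT(0). By Lemma \ref{lem:cover} its maximal simplices form a cell cover. By Lemma \ref{lem:basic}(1), $d_\mu$ is then the polyhedral distance on $K$. Finally, the barycentric coordinates of $x$ at the outer vertices of its simplex are $c_j|w_j(x)|/R$.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Given integers $a_0,a_1,\ldots,a_n$ in binary, let $Z$ be the number of $\sigma\in\{-1,1\}^n$ with $\sum_{j=1}^na_j\sigma_j=a_0$. Computing $Z$ is the counting version of subset sum, which is \#P-hard \cite{Simon}.

Consider the following $q=3n+4$ functions of a real variable $\tau$, in this order, where $j$ runs from $1$ to $n$:
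\begin{align*}
w_1&=\tau, & w_{j+1}&=2|w_j|-1,\\
U_j^\pm&=2^nw_j\pm1, & S&=\tfrac12\sum_ja_j\bigl(|U_j^+|-|U_j^-|\bigr)-a_0,\\
Y&=1-|S|-|w_{n+1}|, & w_q&=\tfrac12(Y+|Y|).
\end{align*}
They are the gates of a circuit \eqref{eq:circuit}, restricted to a line $\ell(\tau)$ at unit speed. On this line $x_1=\tau$, and every other $x_i$ is the constant term of its gate. Put $\varphi=|w_q|=\max(0,Y)$.

The function $w_{n+1}$ has exactly $2^n$ zeros, all in $(-1,1)$. They are found by choosing $\sigma\in\{-1,1\}^n$ and solving $w_j=\sigma_j(1+w_{j+1})/2$ backward from $w_{n+1}=0$. At such a zero, backward induction gives $2^{-n}\le|w_j|\le1-2^{j-n-1}$ for $j\le n$. Hence $|U_j^+|-|U_j^-|=2\sigma_j$, and $S=\sum_ja_j\sigma_j-a_0$ is an integer. So $\varphi=1$ at $Z$ of these zeros and $\varphi=0$ at the rest. Near each of them, $w_{n+1}$ is linear with slope $\pm2^n$.

At $\tau=\pm1$, and at every zero of $w_1,\ldots,w_n$, we have $|w_{n+1}|=1$ and therefore $\varphi=0$.

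For each gate let $T_j=\int_{-1}^1|w_j|'\,\varphi'$, so that $|T_j|\le2\Lambda^2$. For $j\le n+1$, the slope of $|w_j|$ changes only at zeros of $w_1,\ldots,w_j$. Integration by parts now gives
\[
T_1=\cdots=T_n=0,\qquad T_{n+1}=-2^{n+1}Z .
\]
Let $J_t=\int_{-1}^1((H_t\circ\ell)')^2$. Then
\[
J_2-J_1=2M^{-q}\sum_{j<q}M^{-j}T_j+3M^{-2q}T_q ,
\]
and consequently
\begin{equation}\label{eq:count}
\bigl|M^{q+n+1}(J_2-J_1)+2^{n+2}Z\bigr|\le\frac{6\Lambda^2}{M-1}\le1 .
\end{equation}

Take $\mu=M^{-8q}$, which has polynomial bit length. For $t=1,2$, apply Lemma \ref{lem:complex} with $R$ the larger of the two values $H_t(\ell(\pm1))$. Suppose we obtain the distance between $\ell(-1)$ and $\ell(1)$ in this complex to within $\mu^3$, which asks for polynomially many bits. That distance is at most $2$. So Lemma \ref{lem:expand} determines $J_t$ with an error of at most
\[
40\sqrt\mu+3\mu\le43M^{-4q}.
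\]
We then know $M^{q+n+1}(J_2-J_1)$ with an error of at most $86M^{-2q}<1$. By \eqref{eq:count} we know $2^{n+2}Z$ with an error less than $2$, and this determines $Z$.
\end{proof}

The hardness in Theorem \ref{thm:hard} concerns high precision, which is the sense in which the algorithm of \cite{Hayashi} is polynomial. Our complexes are very nearly flat, so rough estimates of their distances are easy.

\begin{pr}
Given an edge description of a CAT(0) complex, can distances be approximated within a factor $1+\epsilon$ in time polynomial in the input size and $1/\epsilon$?
\end{pr}

\end{document}
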